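\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof of sublinear variance in Euclidean first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Howard--Newman model of first-passage percolation on a Poisson process, the passage time over a distance $n$ has variance at most $Cn/\log n$. This is a theorem of Bernstein, Damron and Greenwood. We give a short, self-contained proof for every dimension $d\ge2$ and every exponent $\alpha>1$. We encode the Poisson process by recording which children of each dyadic cube are occupied, and we bound the edge lengths of a geodesic by comparing the insertion of a point with its deletion. No lattice animals, truncations or derivatives are needed.
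\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}

Fix $d\geq2$ and $\alpha>1$, and let $Q$ be a Poisson process of unit intensity on $\R^d$. In the Euclidean first-passage percolation (FPP) model of Howard and Newman \cite{HN97}, a jump of length $\ell$ takes time $\ell^\alpha$. Thus a path $r=(r_0,\dots,r_k)$ takes time
\[
T(r)=\sum_{i=1}^k |r_i-r_{i-1}|^\alpha,
\]
where $|\cdot|$ is the Euclidean norm. Write $q(x)$ for the point of $Q$ nearest to $x\in\R^d$, with ties broken by a fixed rule. The passage time $T(x,y)$ is the infimum of $T(r)$ over the paths in $Q$ from $q(x)$ to $q(y)$. It satisfies the triangle inequality.

Howard and Newman \cite{HN01} showed that $\Var T(x,y)$ grows at most linearly in $|x-y|$. Bernstein, Damron and Greenwood \cite{BDG} gained a logarithm, and our purpose is to give a simpler proof of their result.

\begin{thm}\label{main}
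For every $d\ge2$ and $\alpha>1$ there is $C<\infty$ such that, whenever $|x-y|\geq1$,
\[
\Var T(x,y)\le C\,\frac{|x-y|}{\log|x-y|}.
\]
\end{thm}

The right side is infinite when $|x-y|=1$, so we ignore that case.

On the lattice, the linear bound is due to Kesten \cite{K93}. The logarithmic gain was found by Benjamini, Kalai and Schramm \cite{BKS} for two-valued weights, and was extended by Bena\"im and Rossignol \cite{BR} and by Damron, Hanson and Sosoe \cite{DHS}. Recently Basu, Sidoravicius and Sly \cite{BSS}, in the plane, and Armstrong and Bou-Rabee \cite{AB}, in all dimensions, gained a power of $|x-y|$ for rotationally invariant metrics given by a bounded local density. Their hypotheses do not cover the present model. Talagrand-type variance inequalities are also available on Poisson space \cite{NPY,BO}, but under a monotonicity condition on the add-one cost.

Like \cite{BR,DHS,BDG}, we apply the Falik--Samorodnitsky inequality to an averaged passage time. To carry this out, \cite{BDG} truncates the cost function, thins the process, and treats the number of points in a box and their positions by two different logarithmic Sobolev inequalities. Several greedy lattice animal arguments are then needed to control crowded boxes, long edges and empty regions near the geodesic. We replace these steps by two devices: a dyadic encoding of $Q$ (Lemma~\ref{code}) and a recursion for the moments of the edge lengths (Lemma~\ref{edges}). The only results quoted without proof are the three general facts in Section~\ref{cited}.

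\subsection{Proof framework}

From now on $x$ and $y$ are fixed and $n=|x-y|>1$. Constants $C$ depend only on $d$ and $\alpha$, and on any parameter shown as a subscript. They may change from line to line. We write $\|\cdot\|_p$ for the $L^p(\PP)$ norm.

\subsubsection{Encoding the Poisson process}

For $j\ge0$, let $\D_j$ be the set of dyadic cubes $2^{-j}(z+[0,1)^d)$ with $z\in\Z^d$. Each $c\in\D_j$ has $2^d$ children in $\D_{j+1}$. Call a cube \emph{occupied} if it meets $Q$, and let $O_c$ be the set of occupied children of $c$. Take auxiliary variables $Y_c$, independent of each other and of $Q$, such that $Y_c$ has the law of $O_c$ conditioned on $O_c\neq\emptyset$. Define
\[
X_c=\begin{cases} O_c & \text{if $c\in\D_0$ or $c$ is occupied},\\ Y_c&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{code}
\textup{(a)} The variables $X_c$ are independent. For $c\in\D_j$, each of the finitely many possible values of $X_c$ has probability at least $\exp(-C(j+1))$.

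\textup{(b)} The process $Q$ is a function of the family $(X_c)$. Let $Q^c$ be the Poisson process obtained by replacing the single variable $X_c$ with an independent copy. Almost surely $Q^c$ agrees with $Q$ outside $c$, and, if $c\notin\D_0$, then $Q^c$ meets $c$ if and only if $Q$ does.
\end{lem}

\begin{proof}
(a) The variables of generation $0$ depend on disjoint parts of $Q$. For $j\geq1$, condition on which cubes of $\D_j$ are occupied and on the auxiliary variables of earlier generations. This determines the $X_c$ of all earlier generations. The $X_c$ with $c\in\D_j$ are conditionally independent, and each has the law of $Y_c$ whether or not $c$ is occupied. This proves independence.

The children of $c\in\D_j$ are occupied independently with probability $\rho=1-\exp(-v)$, where $v=2^{-(j+1)d}$. Since $v/2\le\rho\le1/2$, each value of $O_c$ has probability at least $(v/2)^{2^d}$. Conditioning on $O_c\ne\emptyset$ only increases the probabilities of the remaining values.

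(b) Let $c_0\supset\dots\supset c_j$ with $c_i\in\D_i$ and $j\ge1$. By induction on $j$, the cube $c_j$ is occupied if and only if $c_{i+1}\in X_{c_i}$ for all $i<j$. Since $Q$ is locally finite, it consists of the points $z$ such that every dyadic cube containing $z$ is occupied. These two rules recover $Q$. The resampled family has the same law, so almost surely it encodes a Poisson process $Q^c$ by the same rules. The variable $X_c$ plays no part in deciding whether a point outside $c$ belongs to the process, nor, if $c\notin\D_0$, in deciding whether $c$ is occupied.
\end{proof}

For a function $G$ of $Q$, we write $G^c$ for its value on $Q^c$. The pair $(G,G^c)$ is exchangeable, so
\begin{equation}\label{sym}
\E|G^c-G|^p=2\,\E(G^c-G)_+^p .
\end{equation}
As in \cite{K93}, it is therefore enough to bound increases of the passage time.

The encoding is useful because resampling a variable of generation $j\geq 1$ cannot empty its cube. A geodesic through that cube need only move by about $2^{-j}$, however many points the cube contains. This gain easily absorbs the logarithmic Sobolev constant of $X_c$, which is of order $j+1$. An encoding with one occupation variable per cell, at a single scale, was used for Boolean percolation by Dembin and Tassion \cite{DT}.

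\subsubsection{Falik--Samorodnitsky inequality}

List all the dyadic cubes as $c(1),c(2),\dots$, and let $\F_k$ be generated by $X_{c(1)},\dots,X_{c(k)}$, with $\F_0$ trivial. For a square-integrable function $F$ of $Q$, put
\[
V_k=\E[F\mid\F_k]-\E[F\mid\F_{k-1}].
\]
Each $V_k$ takes finitely many values. Write $\Ent G=\E[G\log G]-\E G\log\E G$ for $G\geq0$. We use the following linear form of the inequality of Falik and Samorodnitsky \cite{FS}, and include the standard proof.

\begin{lem}\label{FS}
For every $A\geq1$,
\[
(\log A)\Var F\le\sum_k\Ent V_k^2+A\sum_k(\E|V_k|)^2 .
\]
\end{lem}

\begin{proof}
Fix $k$ with $a=\E V_k^2>0$, and let $b=(\E|V_k|)^2$. Jensen's inequality for the probability measure $a^{-1}V_k^2\,d\PP$, followed by $\log t\ge1-1/t$ at $t=a/(Ab)$, gives
\[
\Ent V_k^2=-2a\,\E\Big[\frac{V_k^2}{a}\log\frac{\sqrt a}{|V_k|}\Big]\ge a\log\frac ab\ge a\log A-Ab .
\]
Now sum over $k$, using $\Var F=\sum_k\E V_k^2$.
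\end{proof}

\subsubsection{Approximating and averaging $T$}

It is convenient to fix the endpoints of the paths. For distinct $u,v\in\R^d$, let
\[
\tau(u,v)=\inf\{T(r): r=(u,r_1,\dots,r_k,v),\ k\ge0,\ r_1,\dots,r_k\in Q\}.
\]
This is the time called $T'$ in \cite{HN01}. We call $r_1,\dots,r_k$ the \emph{interior} vertices of $r$. Erasing loops does not increase $T(r)$, so we may restrict to paths with distinct vertices. A minimizing path of this kind is a \emph{geodesic}. Geodesics exist almost surely by Lemma~\ref{count}.

We abbreviate $\tau=\tau(x,y)$ and let $\gamma$ be a geodesic from $x$ to $y$, chosen by any measurable rule. An edge $e$ of $\gamma$ has Euclidean length $|e|$. For $\Lambda\subset\R^d$, let $\gamma(\Lambda)$ be the set of edges of $\gamma$ incident to an interior vertex in $\Lambda$.

Following \cite{BKS}, in the form used in \cite{AZ,BDG}, we average over translations. The function to which we apply Lemma~\ref{FS} is
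\[
F=\frac1{m^d}\sum_{z\in\Gamma}\tau(x+z,y+z),\qquad\text{where } m=\lceil n^{1/4}\rceil,\quad\Gamma=\{0,\dots,m-1\}^d .
\]
It is bounded, since $\tau\le n^\alpha$. We show that $\sum_k(\E|V_k|)^2\le Cn^{7/8}$ in Section~\ref{influence} and that $\sum_k\Ent V_k^2\le Cn$ in Section~\ref{entropy}. In Section~\ref{conclusion} we compare $F$ with $T(x,y)$ and conclude.

\subsubsection{Geodesic estimates}

The main geometric inputs are the bounds
\begin{align}
\E\sum_{e\in\gamma}(1+|e|)^s&\le C_s\,n &&\text{for every } s\ge0,\label{global}\\
\E\sum_{e\in\gamma(\Lambda)}(1+|e|)^\alpha&\le Cm^{3/2} &&\text{for every cube $\Lambda$ of side $m$.}\label{local}
\end{align}
They are proved in Section~\ref{geometry}, which uses nothing from Sections~\ref{influence}--\ref{conclusion}.

\section{Bound on $\sum_k(\E|V_k|)^2$}\label{influence}

This section proves the following estimate.

\begin{lem}\label{L1}
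We have $\sum_k(\E|V_k|)^2\le Cn^{7/8}$.
\end{lem}

We first bound the effect of resampling on $\tau$. The same bound will serve for the entropy.

\begin{lem}\label{cost}
Let $j\ge0$, $p\ge1$ and $\Lambda\subset\R^d$. Almost surely,
\[
\sum_{c\in\D_j,\ c\subset\Lambda}(\tau^c-\tau)_+^p\le C_p\,2^{-jp}\sum_{e\in\gamma(\Lambda)}(1+|e|)^{\alpha p}.
\]
\end{lem}

\begin{proof}
Fix $c\in\D_j$. If $\gamma$ has no interior vertex in $c$, then it is still available in $Q^c$, and $\tau^c\le\tau$. Otherwise let $u$ and $v$ be its first and last interior vertices in $c$, possibly equal. Let $a$ be the vertex before $u$ and $b$ the vertex after $v$, and put $\ell=\max\{|a-u|,|v-b|\}$. The parts of $\gamma$ from $x$ to $a$ and from $b$ to $y$ are still available in $Q^c$.

If $j=0$, join these parts by a jump from $a$ to $b$. This gives $\tau^c-\tau\le(2\ell+\sqrt d)^\alpha$.

If $j\ge1$, Lemma~\ref{code} provides a point $w\in Q^c\cap c$, and we go from $a$ to $w$ to $b$. These two jumps are longer than $|a-u|$ and $|v-b|$, respectively, by at most $2^{-j}\sqrt d$. By the mean value theorem,
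\[
\tau^c-\tau\le2\alpha\,2^{-j}\sqrt d\,(\ell+\sqrt d)^{\alpha-1}.
\]

In both cases $(\tau^c-\tau)_+\le C2^{-j}(1+|e|)^\alpha$ for some $e\in\gamma(c)$. Raise this to the power $p$ and sum over $c$, noting that an edge belongs to $\gamma(c)$ for at most two cubes $c\in\D_j$.
\end{proof}

The encoding is invariant under translations by $\Z^d$. Since $t\mapsto t_+^p$ is convex, it follows that
\begin{equation}\label{average}
\E(F^c-F)_+^p\le\frac1{m^d}\sum_{z\in\Gamma}\E(\tau^{c-z}-\tau)_+^p .
\end{equation}
Summing over $c\in\D_j$, and using Lemma~\ref{cost} with $\Lambda=\R^d$ and then \eqref{global}, we obtain
\begin{equation}\label{generation}
\sum_{c\in\D_j}\E(F^c-F)_+^p\le C_p\,2^{-jp}\,n .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L1}]
For $c=c(k)$ we have $V_k=\E[F-F^c\mid\F_k]$, so \eqref{sym} gives $\E|V_k|\le2\,\E(F^c-F)_+$. Summing \eqref{generation} over $j$ with $p=1$, we find
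\[
\sum_k\E|V_k|\le Cn .
\]
Next, the cubes $c-z$ with $z\in\Gamma$ are distinct, belong to one generation, and lie in a cube $\Lambda$ of side $m$. By \eqref{average}, Lemma~\ref{cost} and \eqref{local},
\[
\E|V_k|\le Cm^{3/2-d}\le Cm^{-1/2}\le Cn^{-1/8}
\]
for every $k$, where we used $d\ge2$. Multiplying the two bounds proves the lemma.
\end{proof}

\section{Bounding entropy}\label{entropy}

The other term in Lemma~\ref{FS} is at most linear.

\begin{lem}\label{L2}
We have $\sum_k\Ent V_k^2\le Cn$.
\end{lem}

\begin{proof}
Let $\E_c$ denote expectation over $X_c$ alone. Apply tensorization (Theorem~\ref{tensor}), and then Theorem~\ref{LSI} to each variable. By Lemma~\ref{code}(a), this gives
\[
\Ent V_k^2\le C\sum_{j\ge0}(j+1)\sum_{c\in\D_j}\E(V_k-\E_cV_k)^2 .
\]
By independence, $\E_c$ commutes with conditioning on $\F_k$. Hence the variables $V_k-\E_cV_k$, $k\geq1$, are the martingale differences of $F-\E_cF$. By orthogonality and \eqref{sym},
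\[
\sum_k\E(V_k-\E_cV_k)^2=\E(F-\E_cF)^2=\tfrac12\E(F^c-F)^2=\E(F^c-F)_+^2 .
\]
Now \eqref{generation} with $p=2$ yields
\[
\sum_k\Ent V_k^2\le Cn\sum_{j\ge0}(j+1)4^{-j}\le Cn. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{conclusion}

We need to know that the averaged time is close to the original one.

\begin{lem}\label{compare}
We have $\|F-T(x,y)\|_2\le Cn^{1/4}$.
\end{lem}

\begin{proof}
Let $R(u)=|u-q(u)|$, which has moments of all orders, and let $W=\max_{e\in\gamma}(1+|e|)^\alpha$. Attaching $x$ and $y$ to a path from $q(x)$ to $q(y)$ shows that $\tau\le T(x,y)+R(x)^\alpha+R(y)^\alpha$. Conversely, move the endpoints of $\gamma$ to $q(x)$ and $q(y)$. At most two edges change, and each new edge has length at most $R(x)+R(y)+\max_{e\in\gamma}|e|$. Therefore
\[
|T(x,y)-\tau|\le C\big(R(x)^\alpha+R(y)^\alpha+W\big).
\]
By \eqref{global} with $s=4\alpha$ we have $\|W\|_4\le Cn^{1/4}$. So, by stationarity, for every $z\in\Gamma$,
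\[
\|\tau(x+z,y+z)-T(x+z,y+z)\|_2\le Cn^{1/4}.
\]
Moreover, the triangle inequality and Lemma~\ref{count} give
\[
\|T(x+z,y+z)-T(x,y)\|_2\le\|T(x,x+z)\|_2+\|T(y,y+z)\|_2\le Cm\le Cn^{1/4}.
\]
Add the last two bounds and average over $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $A=n^{1/8}$ in Lemma~\ref{FS}. By Lemmas~\ref{L1} and~\ref{L2}, $(\log n)\Var F\le Cn$. Then Lemma~\ref{compare} and $\log n\le\sqrt n$ give
\[
\Var T(x,y)\le2\Var F+2\|F-T(x,y)\|_2^2\le\frac{Cn}{\log n}+C\sqrt n\le\frac{Cn}{\log n}. \qedhere
\]
\end{proof}

\section{Bounds on numbers and lengths of edges}\label{geometry}

It remains to prove the estimates on geodesics. For $u\neq v$, let $H(u,v)$ be the supremum of $\sum_e(1+|e|)^\alpha$ over all geodesics from $u$ to $v$, the sum being over the edges of the geodesic. It dominates both $\tau(u,v)$ and the number of edges of any such geodesic. It does not depend on whether $u$ and $v$ belong to $Q$.

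Our first lemma is a first-moment count of paths, of the kind used on the lattice by Kesten \cite{K86}.

\begin{lem}\label{count}
For $u\ne v$, there is almost surely a geodesic from $u$ to $v$, and for every $p\ge1$,
\[
\|T(u,v)\|_p+\|H(u,v)\|_p\le C_p(1+|u-v|).
\]
\end{lem}

\begin{proof}
The variable $R(u)=|u-q(u)|$ satisfies $\PP(R(u)>t)=\exp(-\omega_dt^d)$, where $\omega_d$ is the volume of the unit ball. A single jump gives $T(u,v)\le(R(u)+|u-v|+R(v))^\alpha$, so $\|T(u,v)\|_p\le C_p$ when $|u-v|\le1$. In general, cut the segment from $u$ to $v$ into $\lceil|u-v|\rceil$ equal pieces and use the triangle inequality. This proves the bound for $T$. The same bound follows for $\tau(u,v)\le T(u,v)+R(u)^\alpha+R(v)^\alpha$.

Choose $\theta>0$ so that $\int_{\R^d}\exp(1-\theta|z|^\alpha)\,dz=1/2$. With $r_0=u$, set
\[
Z=\sum_{k\ge0}\ \sum_{\substack{r_1,\dots,r_k\in Q\\ \text{distinct}}}\exp\Big(k-\theta\sum_{i=1}^k|r_i-r_{i-1}|^\alpha\Big).
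\]
The term $k=0$ gives $Z\geq1$, and the Mecke formula (Theorem~\ref{mecke}) gives $\E Z=\sum_k2^{-k}=2$. In particular $\PP(\log Z>t)\le2\exp(-t)$.

Each path $r$ from $u$ to $v$ with distinct vertices, $k$ of them interior, contributes its own term to $Z$. That term is at least $\exp(k-\theta T(r))$. Since $Z<\infty$ almost surely, only finitely many such paths have time below any given level, so a geodesic exists. Every geodesic satisfies $k\le\theta\tau(u,v)+\log Z$. As $(1+|e|)^\alpha\le2^\alpha(1+|e|^\alpha)$, we conclude that
\[
H(u,v)\le2^\alpha\big(1+(1+\theta)\tau(u,v)+\log Z\big). \qedhere
\]
\end{proof}

Next we bound higher powers of the edge lengths. Howard and Newman \cite[(3.10)]{HN01} proved a tail estimate of this type for a truncated model, using lattice animals and the fact that points near the middle of a long edge would be shortcuts. We use the same fact, but only need expectations. An edge of length $\ell$ offers a volume of order $\ell^d$ in which a new point saves time of order $\ell^\alpha$, while deleting one of its endpoints costs only of order $\ell^\alpha$. The Mecke formula equates the two effects, and this gains $d$ powers of $\ell$.

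\begin{lem}\label{edges}
For every $s\ge0$, we have $\E\sum_{e\in\gamma}(1+|e|)^s\le C_s\,n$.
\end{lem}

\begin{proof}
Let $M(s)=\E\sum_{e\in\gamma}|e|^s$, and write $\tau_S$ for the time $\tau$ computed with the point set $S$ in place of $Q$. For $p\ge1$, the Mecke formula gives
\begin{equation}\label{balance}
\E\int_{\R^d}(\tau_Q-\tau_{Q\cup\{z\}})^p\,dz=\E\sum_{q\in Q}(\tau_{Q\setminus\{q\}}-\tau_Q)^p .
\end{equation}

Deleting $q$ costs nothing unless $q$ is an interior vertex of $\gamma$. If it is, and its edges are $e$ and $e'$, then skipping it costs at most $(|e|+|e'|)^\alpha$. So the right side of \eqref{balance} is at most $2^{\alpha p+1}M(\alpha p)$.

For the left side, use $\alpha>1$ to choose $\kappa>0$ with $\beta:=2(\frac12+\kappa)^\alpha<1$. For $e\in\gamma$, let $B_e$ be the ball of radius $\kappa|e|$ about the midpoint of $e$, and put
\[
g(z)=\sum_{e\in\gamma}|e|^\alpha\,\mathbf 1_{B_e}(z).
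\]
Suppose that $g(z)>0$. Let $e$ and $e'$, possibly equal, be the first and last edges of $\gamma$ whose balls contain $z$. The part of $\gamma$ from the start of $e$ to the end of $e'$ takes time at least $g(z)$. Replace it by two jumps through $z$. These take time at most
\[
(\tfrac12+\kappa)^\alpha(|e|^\alpha+|e'|^\alpha)\le\beta g(z).
\]
Hence $\tau_Q-\tau_{Q\cup\{z\}}\ge(1-\beta)g(z)$ for every $z$. Since $g^p\ge\sum_e|e|^{\alpha p}\mathbf 1_{B_e}$, the left side of \eqref{balance} is at least $(1-\beta)^p\omega_d\kappa^dM(\alpha p+d)$.

We have shown that
\[
M(s+d)\le C_sM(s)\qquad\text{for all } s\ge\alpha .
\]
By Lemma~\ref{count}, $M(\alpha)=\E\tau\le Cn$, so $M(\alpha+kd)\le C_kn$ for every integer $k\ge0$. Given $s$, choose $k$ with $\alpha+kd\ge s$. Then $(1+|e|)^s\le2^s(1+|e|^{\alpha+kd})$, and the expected number of edges of $\gamma$ is at most $\E H(x,y)\le Cn$.
\end{proof}

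This proves \eqref{global}. For \eqref{local} we use, as in \cite{BKS,BDG}, the optimality of $\gamma$ between its first and last visits to a cube.

\begin{lem}\label{cube}
For every cube $\Lambda$ of side $m=\lceil n^{1/4}\rceil$, we have $\E\sum_{e\in\gamma(\Lambda)}(1+|e|)^\alpha\le Cm^{3/2}$.
\end{lem}

\begin{proof}
If $\gamma(\Lambda)$ is not empty, all but two of its edges lie between the first and last interior vertices of $\gamma$ in $\Lambda$. When these vertices are distinct, the part of $\gamma$ between them is a geodesic between two points of $Q\cap\Lambda$. Therefore, with $W=\max_{e\in\gamma}(1+|e|)^\alpha$,
\[
\sum_{e\in\gamma(\Lambda)}(1+|e|)^\alpha\le2W+\Big(\sum_{\substack{u,v\in Q\cap\Lambda\\u\ne v}}H(u,v)^{4d}\Big)^{1/(4d)} .
\]
Lemma~\ref{edges} with $s=4\alpha$ gives $\E W\le Cn^{1/4}\le Cm$. Recall that adding $u$ and $v$ to $Q$ does not change $H(u,v)$. By Jensen's inequality, the Mecke formula and Lemma~\ref{count}, the second term thus has mean at most
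\[
\Big(\int_\Lambda\int_\Lambda\E H(u,v)^{4d}\,du\,dv\Big)^{1/(4d)}\le C\big(m^{2d}\,m^{4d}\big)^{1/(4d)}=Cm^{3/2}. \qedhere
\]
\end{proof}

\section{Appendix of cited results}\label{cited}

\subsection{The Mecke formula}

The following is \cite[Theorem~4.4]{LP}, specialized to $Q$.

\begin{thm}\label{mecke}
For every $k\ge1$ and every measurable $f\ge0$,
\[
\E\sum_{\substack{r_1,\dots,r_k\in Q\\ \textup{distinct}}}f(r_1,\dots,r_k,Q)=\int_{(\R^d)^k}\E f\big(z_1,\dots,z_k,Q\cup\{z_1,\dots,z_k\}\big)\,dz_1\cdots dz_k .
\]
\end{thm}

\subsection{Entropy inequalities}

The first result is the tensorization of entropy \cite[Theorem~4.10]{BLM}. The second is the logarithmic Sobolev inequality on a finite set, due to Diaconis and Saloff-Coste \cite[Theorem~A.1]{DSC}.

\begin{thm}\label{tensor}
Let $G\ge0$ be a function of independent variables $\xi_1,\dots,\xi_k$, each taking finitely many values. Then $\Ent G\le\sum_{i=1}^k\E[\Ent_iG]$, where $\Ent_i$ is the entropy with respect to $\xi_i$ alone.
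\end{thm}

\begin{thm}\label{LSI}
Let $\mu$ be a probability measure on a finite set whose smallest point mass is $p\in(0,1/2]$. For every real function $f$,
\[
\Ent_\mu f^2\le\frac{\log(1/p-1)}{1-2p}\Var_\mu f ,
\]
where the constant is read as $2$ if $p=1/2$.
\end{thm}

With $t=1/p-1$, this constant equals $\log t+2(\log t)/(t-1)$. It is therefore at most $2+\log(1/p)$, which is the bound used in Section~\ref{entropy}.

\end{document}
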